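\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}

\newcommand{\BE}{\mathsf{E}}
\newcommand{\BP}{\mathsf{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\NS}{\mathsf{NS}_\delta}
\newcommand{\Rev}{\mathsf{R}_\delta}
\newcommand{\M}{\mathsf{M}}
\newcommand{\V}{\mathcal{V}_n}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title{Optimal Threshold Rules under Privacy-Preserving Noise:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

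\begin{document}
\maketitle

\begin{abstract}
We revisit the provision of a public good when binary reports are flipped at random to protect privacy. The main theorem of Pourbabaee and Echenique says that two threshold rules asymptotically minimize noise sensitivity subject to a revenue target. Their proof uses the Majority Is Stablest theorem. We give a short proof, valid against all allocation rules, whose only analytic input is the one-dimensional central limit theorem. It rests on an exact inequality that holds for any number of agents, and so it also gives optimality results in finite economies.
\end{abstract}

\clearpage
\tableofcontents
\newpage

\section{Introduction}

A planner can protect the privacy of agents by letting each of their reports be reversed with some probability. The cost is that the public decision may differ from the one that the original reports called for. The probability of this event is the \textit{noise sensitivity} of the decision rule. A constant rule has no noise sensitivity, but it gives nobody a reason to pay. A planner who needs revenue must therefore accept some sensitivity, and would like to accept as little as possible.

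\citet{PE}, henceforth PE, formulate this problem for a binary public good. Their main theorem (their Theorem~1) says that in a large economy the planner should count the favorable reports and provide the good when the count reaches a threshold. Two thresholds are asymptotically optimal, one on each side of simple majority.\footnote{All references to PE, including the corrections in Remarks~\ref{rem:factor} and~\ref{rem:anon}, are to the arXiv version dated May 2024. Their Theorem~2, on surplus, concerns a linear program, and we do not revisit it.} The proof in PE restricts attention to anonymous rules, and solves two auxiliary programs that turn the revenue target into bounds on the probability of provision. It then applies the Majority Is Stablest theorem, and through it an invariance principle and Borell's Gaussian inequality.

We show that these tools can be avoided. The idea is to ask in which direction the noise moved the count. A threshold rule can change its decision only in that direction. If we score $+1$ for a change of decision in that direction and $-1$ for a change against it, the expected score is a lower bound on the noise sensitivity of any rule, and is exact for threshold rules. Moreover, it is \textit{linear} in the rule, just as revenue is. It remains to compare two linear functionals. For monotone rules this can be done term by term, and a classical shifting argument shows that monotone rules suffice.

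The outcome is an inequality with no error term (Proposition~\ref{prop:key}): a rule whose covariance with the count is at least that of a threshold rule is at least as sensitive to noise. Our first theorem, which is the theorem of PE, follows from this inequality and the central limit theorem. Our second theorem is a by-product. It says that, for any number of agents, the highest threshold that meets the target is exactly optimal if it meets the target with equality, and is always within $2/\sqrt n$ of the optimum.

The argument makes no use of anonymity. This matters because the reduction to anonymous rules in PE is not valid as stated (Remark~\ref{rem:anon}), so our proof also closes a gap.

\paragraph{Related Literature.}
The model and the statement of Theorem~\ref{thm:main} are due to PE, and theirs is the only earlier argument for it that we know of. The noise is the randomized response of \citet{Warner}. Majority Is Stablest was proved by \citet{MOO}, using the inequality of \citet{Borell}. Later proofs proceed by induction on the dimension \citep{DMN} or by stochastic calculus \citep{EMR}. Either could be inserted into the argument of PE. One would still need the auxiliary programs, and a reduction to rules in which every agent has small influence. We neither use nor reprove Majority Is Stablest.

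Our ingredients have antecedents as well. Monotone shifting goes back to \citet{Kleitman}, and its effect on noise is well known; see \citet{MO} and \citet{OD}. Lemma~\ref{lem:shift} is this standard argument. Lemma~\ref{lem:linear} is a discrete version of the calibration used for nonlocal perimeters by \citet{Cabre} and \citet{Pagliari}. Its equality case is essentially the identity with which \citet{Peres} bounds the noise sensitivity of weighted majorities from above. Averaging a monotone function over the levels of the cube is used by \citet[Section~3.1]{BKS} to compare total influence with correlation with majority. What we add is the combination of these devices with the concavity in Lemma~\ref{lem:concave}, which yields Proposition~\ref{prop:key}. All three lemmas are proved in full below.

\section{Model}
\label{sec:model}

\subsection{Mechanisms and Preferences}
There are $n$ agents, whose type profile $x$ is uniform on $\{-1,+1\}^n$. An \textit{allocation rule}, or simply a \textit{rule}, is a map $f:\{-1,+1\}^n\to\{0,1\}$, where $1$ stands for provision. A \textit{mechanism} is a rule together with payment functions $t_i:\{-1,+1\}^n\to\BR$. Agent $i$ has utility $\frac{b+x_i}{2}f-t_i$, where $b\in[0,1]$ is a parameter.

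\subsection{Noisy Reports}
Each report is reversed independently with probability $\delta\in(0,1/2)$, and the mechanism is applied to the resulting profile. We write $y$ for this profile when all agents are truthful, and set $\rho=1-2\delta$. Then $\BE[x_iy_i]=\rho>0$, and $(x,y)$ has the same distribution as $(y,x)$ and as $(-x,-y)$.

A rule is \textit{implementable} if there are payments under which truthful reporting is a Bayes-Nash equilibrium and each type of each agent has nonnegative expected utility.

\subsection{Noise Sensitivity and Revenue}
The noise sensitivity of a rule is $\NS[f]=\BP\big(f(x)\neq f(y)\big)$. Since $x$ and $y$ are both uniform, a union bound gives
\begin{equation}
\label{eq:lip}
\big|\NS[f]-\NS[g]\big|\leq 2\,\BP\big(f(x)\neq g(x)\big)\,.
\end{equation}
Let $\nu=\nu(x)=\sum_i x_i$, which takes values in $K=\{-n,-n+2,\ldots,n\}$, and put
\[
\M[f]=\BE\big[f(x)\,\nu(x)\big]\,.
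\]
We consider revenue functionals of the form
\begin{equation}
\label{eq:rev}
\Rev[f]=\rho\,\M[f]-c_n\,\BE[f]\,,
\end{equation}
where $c_n$ is a constant. The functional in PE has $c_n=(1-b)/2$. We leave $c_n$ free, because adding up the agents' optimal payments in fact gives $c_n=n(1-b)/2$; see Section~\ref{sec:implement}.

\section{Main Results}
\label{sec:results}

Given a target $R=\rho\, r\sqrt n$, call a rule \textit{feasible} if it is implementable and $\Rev[f]\geq R$. The planner's problem is
\begin{equation}
\label{eq:program}
\V(r)=\min\big\{\NS[f]: f\text{ is feasible}\big\}\,.
\end{equation}

\begin{notation}
The standard normal density and distribution function are $\varphi$ and $\Phi$. For $0<r<1/\sqrt{2\pi}$, the positive solution of $\varphi(s)=r$ is written $\varphi^{-1}(r)$.
\end{notation}

\begin{definition}
The \textit{linear threshold function} (LTF) with threshold $\tau\in\BR$ is $\ell_\tau=\one\{\nu\geq\tau\}$. When they exist, $\underline{\tau}_n$ and $\bar\tau_n$ are the smallest and the largest $\tau\in K$ for which $\ell_\tau$ is feasible.
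\end{definition}

\subsection{Large Economies}

\begin{theorem}
\label{thm:main}
Fix $\delta\in(0,1/2)$ and $r\in(0,1/\sqrt{2\pi})$, and suppose that $|c_n|=o(\sqrt n)$. Then feasible LTFs exist for all large $n$, and
\begin{equation}
\label{eq:thresholds}
\frac{\underline{\tau}_n}{\sqrt n}\to-\varphi^{-1}(r)\,,\qquad
\frac{\bar\tau_n}{\sqrt n}\to\varphi^{-1}(r)\,.
\end{equation}
For $\tau_n=\underline{\tau}_n$ and for $\tau_n=\bar\tau_n$,
\begin{equation}
\label{eq:main}
\V(r)\leq\NS[\ell_{\tau_n}]\leq\V(r)+o(1)\,.
\end{equation}
The same bounds hold for every sequence of feasible LTFs for which $\tau_n/\sqrt n$ tends to one of the limits in~\eqref{eq:thresholds}.
\end{theorem}

With $c_n=(1-b)/2$ this is Theorem~1 of PE, for every $b\in[0,1]$ and for the range of $r$ that they consider (see their Section~6.1). The minimum in~\eqref{eq:program} runs over all feasible rules, whether or not they are anonymous or monotone.

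\subsection{Finite Economies}

The next result places no restriction on the number of agents, or on how large $c_n$ is.

\begin{theorem}
\label{thm:finite}
Let $n\geq1$, $c_n\geq0$ and $R>0$, and suppose that some rule is feasible. Then $\tau=\bar\tau_n$ exists, and
\[
\NS[\ell_{\tau+2}]\leq\V(r)\leq\NS[\ell_\tau]\leq\V(r)+\frac{2}{\sqrt n}\,.
\]
If $\Rev[\ell_\tau]=R$, then $\ell_\tau$ solves~\eqref{eq:program} exactly.
\end{theorem}

Section~\ref{sec:implement} records the facts about incentives. Section~\ref{sec:noise} proves the inequality behind both theorems, and Section~\ref{sec:proofs} deduces the theorems from it.

\section{Implementation and Revenue}
\label{sec:implement}

The only fact about incentives that our proofs use is that LTFs are implementable. It is contained in the following version of Proposition~2 of PE, which also explains the form of~\eqref{eq:rev}. The proof is the usual two-type screening calculation, and is given in the appendix.

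\begin{proposition}[Implementation]
\label{prop:implement}
A rule $f$ is implementable if and only if $\BE[f(x)x_i]\geq0$ for all $i$. In particular, every LTF is implementable. The largest expected revenue from an implementable rule is $\rho\,\M[f]-\frac{n(1-b)}{2}\,\BE[f]$.
\end{proposition}

\begin{remark}
\label{rem:factor}
PE find the same payment per agent as we do, but the factor $n$ in the second term is lost when they sum over agents in their Appendix~A.2. The two formulas agree when $b=1$. When $b<1$ and $c_n=n(1-b)/2$, the inequality $(z-c)^+\leq z^2/(4c)$ gives
\[
\Rev[f]\leq\BE\big[(\rho\nu-c_n)^+\big]\leq\frac{\rho^2}{2(1-b)}\,,
\]
so a target of order $\sqrt n$ is eventually out of reach. For $b<1$, the theorem of PE must therefore be read with their revenue functional, and Theorem~\ref{thm:main} proves it in that form. Theorem~\ref{thm:finite} applies to the corrected functional too, for every $b$ and every attainable positive target.
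\end{remark}

\section{Noise Sensitivity of Allocation Rules}
\label{sec:noise}

In this section $n$ is fixed, and incentives play no role. Our goal is the following inequality.

\begin{proposition}[Comparison with thresholds]
\label{prop:key}
For every rule $f$ and every $\tau\in\BR$,
\[
\M[f]\geq\M[\ell_\tau]\quad\text{implies}\quad\NS[f]\geq\NS[\ell_\tau]\,.
\]
\end{proposition}

\subsection{Monotone Rules}

A rule is \textit{monotone} if it is nondecreasing in each coordinate.

\begin{lemma}[Shifting]
\label{lem:shift}
For every rule $f$ there is a monotone rule $g$ with $\NS[g]\leq\NS[f]$ and $\M[g]\geq\M[f]$.
\end{lemma}

\begin{proof}
Among the rules $g$ with $\NS[g]\leq\NS[f]$, take one that maximizes $\M[g]$. Fix $i$ and write $g(x)=A(x_{-i})+x_iB(x_{-i})$. The function $g^*=A+x_i|B|$ puts the two values of $g(\cdot,x_{-i})$ in increasing order, so it is also a rule. We have
\[
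\tfrac12\NS[g]=\BE[g]-\BE[g(x)g(y)]
=\BE[A]-\BE\big[A(x_{-i})A(y_{-i})\big]-\rho\,\BE\big[B(x_{-i})B(y_{-i})\big]\,.
\]
Replacing $B$ by $|B|$ cannot increase this expression, so $\NS[g^*]\leq\NS[g]$. Since $\M[g^*]-\M[g]=\BE\big[|B|-B\big]$, the choice of $g$ forces $B\geq0$. Thus $g$ is nondecreasing in $x_i$.
\end{proof}

\subsection{A Linear Lower Bound}

Let $\xi_i=\one\{y_i\neq x_i\}$. These are independent Bernoulli($\delta$) variables, independent of $x$, and $\nu(x)-\nu(y)=2\sum_i\xi_ix_i$. With the convention $\sgn(0)=0$, define $H$ on $K$ by
\[
H\big(\nu(x)\big)=\BE\Big[\sgn\big(\nu(x)-\nu(y)\big)\,\Big|\,x\Big]
=\BE\Big[\sgn\Big(\sum_i\xi_ix_i\Big)\,\Big|\,x\Big]\,.
\]
This makes sense because the right side is unchanged when the coordinates of $x$ are permuted. Extend $H$ to $[-n,n]$ by linear interpolation. The function $H$ is odd, and $H(n)>0$.

\begin{lemma}[Linear bound]
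\label{lem:linear}
Every rule satisfies $\NS[f]\geq2\,\BE[fH(\nu)]$, and every LTF satisfies this with equality.
\end{lemma}

\begin{proof}
Pointwise,
\[
|f(x)-f(y)|\geq\big(f(x)-f(y)\big)\sgn\big(\nu(x)-\nu(y)\big)\,,
\]
with equality if $f$ is an LTF. The left side has expectation $\NS[f]$. Since $x$ and $y$ are exchangeable, the right side has expectation $2\,\BE\big[f(x)\sgn(\nu(x)-\nu(y))\big]=2\,\BE[fH(\nu)]$.
\end{proof}

\begin{lemma}[Concavity]
\label{lem:concave}
The function $H$ is concave on $[0,n]$. Consequently, $H(z)/z$ is nonincreasing and positive on $(0,n]$.
\end{lemma}

\begin{proof}
Let $k\in K$ with $0<k<n$. Fix $x_3,\ldots,x_n$ with sum $k$, and put $D=\sum_{i\geq3}\xi_ix_i$. The choices $(x_1,x_2)=(1,1),(1,-1),(-1,1),(-1,-1)$ give $\nu=k+2,k,k,k-2$. Add the four corresponding values of $\sgn(\xi_1x_1+\xi_2x_2+D)$ with signs $+,-,-,+$. They cancel unless $\xi_1=\xi_2=1$, so
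\[
H(k+2)-2H(k)+H(k-2)=\delta^2\,\BE[\psi(D)]\,,
\]
where $\psi(d)=\sgn(d+2)-2\sgn(d)+\sgn(d-2)$. The function $\psi$ is odd, and $\psi(d)\leq0$ for $d>0$. For concavity it is therefore enough to show that $\BP(D=d)\geq\BP(D=-d)$ for every integer $d>0$.

Let $p>q$ be the numbers of $+1$'s and $-1$'s among $x_3,\ldots,x_n$. Then
\[
\BP(D=d)-\BP(D=-d)=\sum_{j=0}^{q}\left[\binom{p}{j+d}\binom{q}{j}-\binom{q}{j+d}\binom{p}{j}\right]\delta^{2j+d}(1-\delta)^{p+q-2j-d}\,.
\]
Each bracket is nonnegative, because $\binom{m}{j+d}\big/\binom{m}{j}=\binom{m-j}{d}\big/\binom{j+d}{d}$ is nondecreasing in $m\geq j$. This proves concavity. The second assertion follows since $H(0)=0$ and $H(n)>0$.
\end{proof}

\subsection{Threshold Rules}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
If $\tau\leq0$, then $1-\ell_\tau(-x)=\one\{\nu(x)>-\tau\}$ is an LTF with a positive threshold, and it has the same $\M$ and $\NS$ as $\ell_\tau$. If $\tau>n$, then $\NS[\ell_\tau]=0$. So we may assume that $0<\tau\leq n$. By Lemma~\ref{lem:shift}, we may also assume that $f$ is monotone.

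Let $F(k)=\BE[f\mid\nu=k]$. Switching a uniformly chosen $-1$ to $+1$ turns a uniform point of $\{\nu=k\}$ into a uniform point of $\{\nu=k+2\}$. Hence $F$ is nondecreasing, and
\[
0\leq F(k)-F(-k)\leq1\qquad\text{for } k\in K,\ k>0\,.
\]
Put $\lambda=H(\tau)/\tau$ and $w(z)=H(z)-\lambda z$. By Lemma~\ref{lem:concave}, $\lambda>0$, and the odd function $w$ is nonnegative on $[0,\tau]$ and nonpositive on $[\tau,n]$. Pairing each $k\in K$ with $-k$ and comparing term by term, we get
\[
\BE[f\,w(\nu)]=\sum_{k>0}\BP(\nu=k)\big(F(k)-F(-k)\big)w(k)
\geq\sum_{k\geq\tau}\BP(\nu=k)\,w(k)=\BE[\ell_\tau\, w(\nu)]\,.
\]
Together with Lemma~\ref{lem:linear}, this gives
\[
\NS[f]-\NS[\ell_\tau]\geq2\,\BE\big[(f-\ell_\tau)H(\nu)\big]\geq2\lambda\big(\M[f]-\M[\ell_\tau]\big)\geq0\,.\qedhere
\]
\end{proof}

\section{Proof of the Main Results}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

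We first locate the feasible thresholds, and then apply Proposition~\ref{prop:key} to a threshold just outside their range. Write $s=\varphi^{-1}(r)$.

\subsubsection*{Step (i)}
By the central limit theorem, $\nu/\sqrt n$ converges in distribution to a standard normal variable. It is uniformly integrable, since its second moment is $1$. So for each fixed $u\in\BR$,
\[
\frac{\M[\ell_{u\sqrt n}]}{\sqrt n}\to\int_u^\infty z\,\varphi(z)\,\mathrm{d}z=\varphi(u)\,.
\]
The revenue constraint reads $\M[f]/\sqrt n\geq r+c_n\BE[f]/(\rho\sqrt n)$, and its right side tends to $r=\varphi(s)$ uniformly in $f$. Recall that LTFs are implementable. Therefore, for fixed $u$ and all large $n$:
\begin{itemize}
\item[(a)] if $|u|<s$, then $\ell_{u\sqrt n}$ is feasible;
\item[(b)] if $|u|>s$, then every feasible rule $f$ has $\M[f]>\M[\ell_{u\sqrt n}]$.
\end{itemize}
Now $\M[\ell_\tau]=\sum_{k\geq\tau}k\,\BP(\nu=k)$ is nondecreasing for $\tau\leq0$ and nonincreasing for $\tau\geq0$. So for each $u>s$, statement (b) eventually confines all feasible thresholds to $(-u\sqrt n,u\sqrt n)$. Together with (a), this proves that feasible LTFs exist and that~\eqref{eq:thresholds} holds.

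\subsubsection*{Step (ii)}
Let $\ell_{\tau_n}$ be feasible, with $\tau_n/\sqrt n\to\sigma\in\{-s,s\}$. Feasibility gives the first inequality in~\eqref{eq:main}. For the second, fix $u$ with $|u|>s$. By (b) and Proposition~\ref{prop:key}, $\V(r)\geq\NS[\ell_{u\sqrt n}]$ for all large $n$. Then~\eqref{eq:lip} and the central limit theorem give
\[
\NS[\ell_{\tau_n}]-\V(r)\leq2\,\BP\big(\ell_{\tau_n}(x)\neq\ell_{u\sqrt n}(x)\big)\to2\,\big|\Phi(u)-\Phi(\sigma)\big|\,.
\]
Letting $u\to\sigma$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:finite}}

The LTF $\one\{\rho\nu>c_n\}$ maximizes $\Rev[f]=\BE[f\,(\rho\nu-c_n)]$ over all rules, so it is feasible. It is not identically zero, because $R>0$. Hence $\tau=\bar\tau_n$ exists, and $\tau>c_n/\rho\geq0$.

Let $t\geq\tau$. Every rule $f$ satisfies $(f-\ell_t)(\nu-t)\leq0$ pointwise. Taking expectations gives $\BE[f-\ell_t]\geq(\M[f]-\M[\ell_t])/t$, and therefore
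\[
\Rev[f]-\Rev[\ell_t]\leq\Big(\rho-\frac{c_n}{t}\Big)\big(\M[f]-\M[\ell_t]\big)\,.
\]
The first factor on the right is positive. So if $\Rev[\ell_t]\leq R$, then every feasible $f$ has $\M[f]\geq\M[\ell_t]$, and Proposition~\ref{prop:key} gives $\V(r)\geq\NS[\ell_t]$.

This applies to $t=\tau+2$, since $\ell_{\tau+2}$ misses the target. It applies to $t=\tau$ when $\Rev[\ell_\tau]=R$. Finally, $\V(r)\leq\NS[\ell_\tau]$ by feasibility, and~\eqref{eq:lip} gives
\[
\NS[\ell_\tau]-\NS[\ell_{\tau+2}]\leq2\,\BP(\nu=\tau)\leq 2^{1-n}\binom{n}{\lfloor n/2\rfloor}\leq\frac{2}{\sqrt n}\,.
\]
This proves the theorem.\qed

\subsection{Additional Remarks}

\begin{remark}
\label{rem:anon}
Remark~3 of PE infers from the symmetry of~\eqref{eq:program} that some optimal rule is \textit{anonymous}, that is, a function of $\nu$ alone. This is how they obtain the small influences that Majority Is Stablest requires. The inference can fail. Take $n=3$, $b=1$ (so $c_n=0$) and $R=\rho/2$. The rule $\one\{x_1=1\}$ is feasible and has noise sensitivity $\delta$. An anonymous rule $f=F(\nu)$ has
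\[
\M[f]=\tfrac38\big(F(3)-F(-3)\big)+\tfrac38\big(F(1)-F(-1)\big)\,,
\]
so simple majority is the only feasible anonymous rule. Its noise sensitivity is $\delta+\frac12\delta(1-\delta)(1-2\delta)>\delta$. Theorem~\ref{thm:main} shows that the loss from anonymity does vanish as $n$ grows.
\end{remark}

\begin{remark}
In their Section~7, PE study agents who observe only a noisy signal of their own type. The program that they state there is~\eqref{eq:program} with $c_n=(1-b)/2-\delta$. Theorem~\ref{thm:main} allows $c_n$ to have either sign, so it covers their Proposition~7 as well.
\end{remark}

\section{Conclusion}

Noise sensitivity is quadratic in the allocation rule, but it has a linear lower bound that is exact at every threshold rule. The bound is built from the count of favorable reports, which is also the statistic that determines revenue. This is why the planner's problem can be solved by a term-by-term comparison. Replacing the revenue target by bounds on the probability of provision, as PE do, discards this common statistic and leads to a harder isoperimetric problem. Keeping it gives an elementary proof, and one that applies to economies of any size.

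\appendix
\section{Proof of Proposition~\ref{prop:implement}}

Fix an agent $i$, and suppose that the others are truthful. Put $a_i=\BE[f(x)x_i]$ and $v_\pm=(b\pm1)/2$, so that $v_+-v_-=1$. If agent $i$ reports $\pm1$, the good is provided with probability $Q_\pm=\BE[f]\pm\rho a_i$. Let $T_\pm$ be the corresponding expected payments. Since $\rho>0$, any pair $(T_-,T_+)$ can be obtained from a payment that is an affine function of the agent's own received report.

Truthful reporting is optimal for both types if and only if
\[
v_-(Q_+-Q_-)\leq T_+-T_-\leq v_+(Q_+-Q_-)\,.
\]
This forces $Q_+\geq Q_-$, that is, $a_i\geq0$. Participation of the low type requires $T_-\leq v_-Q_-$.

Conversely, suppose that $a_i\geq0$, and take the largest payments that these bounds allow:
\[
T_-=v_-Q_-\,,\qquad T_+=T_-+v_+(Q_+-Q_-)\,.
\]
Both incentive constraints hold, the low type has utility $0$, and the high type has utility $v_+Q_+-T_+=Q_-\geq0$. This proves the characterization. Every monotone rule, and so every LTF, has $a_i\geq0$ for all $i$. The largest expected payment of agent $i$ is
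\[
\frac{T_-+T_+}{2}=v_-\big(\BE[f]-\rho a_i\big)+v_+\rho a_i=\rho a_i-\frac{1-b}{2}\,\BE[f]\,.
\]
Summing over $i$ and using $\sum_ia_i=\M[f]$ gives the revenue formula.\qed

\end{document}
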